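# A Short Proof of the Edge Bounds for Saturated $k$-Planar Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-planar drawing is saturated in a class of drawings if no edge can be added within that class. Chaplick, Klute, Parada, Rollin, and Ueckerdt determined how few edges such drawings of loopless multigraphs can have, under restrictions on selfcrossings, incident crossings, multicrossings, and homotopic edges. We give a simpler, self-contained proof of their full theorem. After cutting every edge slightly short at both ends, we obtain all lower bounds from Euler's formula and one elementary inequality. Reversing the cut gives the extremal drawings, which we construct and verify for every $k$ covered by the theorem.

## 1 Introduction

Saturation problems ask how many edges a graph can have if it is maximal with respect to some restriction. The study of the largest possible number goes back to Turán [6], and that of the smallest to Erdős, Hajnal, and Moon [3]. For drawings with at most $k$ crossings per edge the smallest number is very small. An edge with $k$ crossings cannot be crossed again, so a few such edges can keep many vertices apart.

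Chaplick, Klute, Parada, Rollin, and Ueckerdt [2] showed that, for infinitely many $n$, the sparsest saturated $k$-planar drawings on $n$ vertices have exactly $\alpha(n-1)$ edges. Table 1 lists $\alpha$ in terms of $k$ and a set $X$ of further restrictions, defined in Section 1.2. It also lists the number $s$ of edges in the building block of an extremal drawing. In every row,

$$\frac1\alpha=\frac{k-2}{2}+\frac1s>1. \tag{1}$$

| $X$ | $k$ | $s$ | $\alpha$ |
|---|---|---|---|
| $\emptyset$, $\{\mathbf I\}$ | even $k\ge4$ | $1$ | $\frac2k$ |
| $\emptyset$, $\{\mathbf I\}$ | odd $k\ge5$ | $2$ | $\frac2{k-1}$ |
| $\{\mathbf S\}$, $\{\mathbf S,\mathbf I\}$ | $k\ge4$ | $2$ | $\frac2{k-1}$ |
| $\{\mathbf M\}$ | $k\ge4$ | $k-1$ | $\frac{2(k-1)}{(k-1)(k-2)+2}$ |
| $\{\mathbf S,\mathbf M\}$ | $k\ge4$ | $k+1$ | $\frac{2(k+1)}{k(k-1)}$ |
| $\{\mathbf I,\mathbf M\}$ | $k=4$ | $4$ | $\frac45$ |
| $\{\mathbf I,\mathbf M\}$ | $k\ge5$ | $k-1$ | $\frac{2(k-1)}{(k-1)(k-2)+2}$ |
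| $\{\mathbf S,\mathbf I,\mathbf M\}$, $\{\mathbf S,\mathbf I,\mathbf M,\mathbf H\}$ | $k\ge6$ | $k+1$ | $\frac{2(k+1)}{k(k-1)}$ |

**Table 1.** The cases of Theorem 1.

### 1.1 Related Work

The only earlier proof known to us is that of [2]; we refer to its arXiv version. It passes from saturated drawings to *filled* drawings and reduces these by induction to essentially 2-connected ones. It then classifies cells by their incident vertices and uncrossed edges. The result is an edge count with an error term, which is analysed for each drawing style. The extremal drawings are given by figures.

Several of our ingredients have precedents.

- For $X=\{\mathbf I,\mathbf M\}$ and $k=4$, Chaplick et al. delete the vertices of a three-edge drawing and compare five faces with six vertices. We keep that argument, and our main step is to apply the same idea to an arbitrary saturated drawing.
- The homotopy argument in Lemma 2 is part of the proof of their Lemma 3. Our extremal drawings are *tight* in their sense: each edge has $k$ crossings and each cell has one vertex.
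- Klute and Parada [4] obtain lower bounds for simple graphs by applying Euler's formula to the whole, possibly disconnected, planarization. They also build large examples from copies of a small one, and they found the first saturated simple 6-planar drawings of matchings.
- Cells bounded by the middle parts of edges play a central role in the work of Barát and Tóth [1] on $k=2$.

### 1.2 Drawings, Restrictions, and Arc Systems

We use the conventions of [2]. Graphs may have parallel edges but no loops. In a drawing, edges avoid vertices except at their endpoints. All other intersections are proper crossings of exactly two strands, and there are finitely many of them. As usual, we may take the curves to be polygonal.

A drawing is *$k$-planar* if each edge is crossed at most $k$ times, where a selfcrossing counts twice. The possible further restrictions are:

- $\mathbf S$: there are no selfcrossings.
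- $\mathbf I$: distinct edges with a common endpoint do not cross.
- $\mathbf M$: each edge crosses each edge, itself included, at most once.
- $\mathbf H$: no two parallel edges are homotopic on the sphere punctured at the vertices.

Let $\Gamma_X$ be the class of $k$-planar drawings that obey the restrictions in $X$. A drawing in $\Gamma_X$ is *$\Gamma_X$-saturated* if adding any edge between two of its vertices takes it out of $\Gamma_X$.

An *arc system* is a drawing of a perfect matching. We call its edges *arcs* and their endpoints *ends*. Its *components* are the connected components of the union of the arcs, and its *cells* are those of the complement. Each end lies on the boundary of exactly one cell, and we say that it *lies on* that cell.

### 1.3 Our Results

We reprove all of Table 1. Section 2 contains the entire lower bound. It needs no filled drawings, no reduction to 2-connected pieces, and no classification of cells. Section 3 reduces the upper bound to finding one arc system with $s$ arcs, and constructs these systems. Throughout, $X$, $k$, $s$, and $\alpha$ are as in some row of Table 1.

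## 2 Lower Bounds and Trimmed Drawings

For a component $K$ of an arc system, let $m_K$ and $\mathrm{cr}_K$ be its numbers of arcs and crossing points.

**Lemma 1.** *An arc system has $1+\sum_K(\mathrm{cr}_K-m_K+1)$ cells, where $K$ runs over its components.*

*Proof.* The ends and crossings turn $K$ into a connected plane graph with $2m_K+\mathrm{cr}_K$ vertices and $m_K+2\,\mathrm{cr}_K$ edges. Apply Euler's formula. ∎

Let $D$ be a $\Gamma_X$-saturated drawing with $n$ vertices and $m$ edges. Around the vertices choose small disjoint closed discs that meet the edges only in radii. Deleting the interiors of these discs from the edges leaves an arc system $A$, the *trimmed drawing*. Each vertex of $D$ is now a point in a cell of $A$, and the ends created at that vertex lie on this cell.

**Lemma 2.** *If two distinct vertices of $D$ are in the same cell of $A$, then $\mathbf H\in X$ and the two vertices are joined by a path of uncrossed edges.*

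*Proof.* Join the vertices by a simple polygonal curve in the cell. Consider any stretch of this curve that runs outside the discs, from the disc of a vertex $u$ to the disc of a vertex $v\ne u$. It suffices to show that $\mathbf H\in X$ and that $D$ has an uncrossed edge $uv$.

Two radii extend the stretch to a new uncrossed edge $e=uv$. Adding $e$ cannot violate $k$-planarity, $\mathbf S$, $\mathbf I$, or $\mathbf M$. Since $D$ is saturated, we have $X=\{\mathbf S,\mathbf I,\mathbf M,\mathbf H\}$, and $e$ is homotopic to an edge $e'$ of $D$.

By $\mathbf S$, the closed curve $e\cup e'$ is simple. An edge crossing $e'$ would do so exactly once by $\mathbf M$, and would avoid $u$ and $v$ by $\mathbf I$. Its endpoints would then lie on opposite sides of $e\cup e'$, contradicting the homotopy. So $e'$ is uncrossed. ∎

**Lemma 3.** *Every component $K$ of $A$ with a crossing satisfies $\mathrm{cr}_K-m_K+1\le m_K/\alpha$.*

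*Proof.* Put $\delta=km_K-2\,\mathrm{cr}_K$, which is nonnegative by $k$-planarity. By (1), the claim is equivalent to

$$\delta\ge 2-\frac{2m_K}{s},$$

so we may assume $m_K<s$.

If $\mathbf M\notin X$, then $s=2$ and $K$ is a single selfcrossing arc. Thus $\mathbf S\notin X$, so $k$ is odd and $\delta\ge1$, as required.

If $\mathbf M\in X$, each arc of $K$ is crossed at most $m_K+1$ times, and at most $m_K-1$ times if also $\mathbf S\in X$. Unless $X=\{\mathbf I,\mathbf M\}$ and $k=4$, this bound equals $k-(s-m_K)$. Hence

$$\delta\ge m_K(s-m_K)\ge s-1\ge2.$$

Finally, let $X=\{\mathbf I,\mathbf M\}$ and $k=4$. Now $\delta$ is even, so we need only exclude $\delta=0$. In that case each arc is crossed four times, which forces $K$ to consist of three pairwise crossing arcs with $\mathrm{cr}_K=6$. By $\mathbf I$, their six ends come from six distinct vertices. By Lemma 1, $K$ alone has five cells, so two of these ends lie on the same cell of $K$. A curve following the boundary of this cell closely joins them without meeting any other component. Thus their vertices share a cell of $A$, contradicting Lemma 2. ∎

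Suppose that $D$ has $p$ uncrossed edges. They form a spanning subgraph with at least $n-p$ components. By Lemma 2, no cell of $A$ contains vertices from two of these, so $A$ has at least $n-p$ cells. An uncrossed arc contributes $0$ to the sum in Lemma 1. Lemma 3 therefore gives $n-p\le 1+(m-p)/\alpha$. Since $\alpha<1$, we conclude that

$$m\ge\alpha(n-1). \tag{2}$$

## 3 Exact Bounds and Blocks

A *block* is a connected system of $s$ arcs, each crossed exactly $k$ times, that obeys the restrictions in $X\cap\{\mathbf S,\mathbf M\}$ and has the following properties.

- **(B1)** The two ends of each arc lie on different cells.
- **(B2)** If $\mathbf I\in X$, then two distinct arcs that cross have no ends on a common cell.

Both properties hold if the system is *separated*, meaning that no two ends lie on the same cell.

**Lemma 4.** *If a block exists, then for every integer $t\ge1$ there is a $\Gamma_X$-saturated drawing with $ts$ edges and $1+ts/\alpha$ vertices.*

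*Proof.* Place $t$ copies of the block side by side. By Lemma 1 and (1), they have $1+t(ks/2-s+1)=1+ts/\alpha$ cells. Put one vertex in each cell and extend all ends on that cell to it, without new crossings.

By (B1) there are no loops, and by (B2) restriction $\mathbf I$ holds if required. If $\mathbf H\in X$, then the $k+1$ arcs of a block cross pairwise, so the block is separated. Every edge then has an endpoint of degree one in a bounded cell, and there are no parallel edges. Thus the drawing is in $\Gamma_X$.

A new edge cannot cross any old edge, so it would have to stay in one of the original cells. Each of these contains only one vertex. ∎

We build blocks with two local operations. Neither of them merges cells.

**Opening a corner.** Two segments with a common endpoint locally form a curve with two sides. We redraw them in a small disc so that they cross once and both end on a side of our choice. For one side, just prolong both segments. For the other, apply to this picture a homeomorphism of the disc that exchanges the two sides.

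**Lassoing an end.** Suppose the last crossing before an end $q$ is with the arc $\ell$. At this crossing, give $\ell$ a small loop on the side from which the arc of $q$ arrives. Let that arc enter the loop and stop there. This adds one selfcrossing to $\ell$ and changes no other crossing count. Afterwards $q$ is the only end on its cell. We say that $\ell$ *lassoes* $q$.

The next lemma uses a classical thrackle, the *standard musquash* (see [5]).

**Lemma 5.** *For each $m\ge3$ there is a system of $m$ arcs without selfcrossings, any two of which cross exactly once, with the following properties.*

1. *It arises by opening all corners of a polygonal cycle if $m$ is odd, and of a polygonal path if $m$ is even.*
2. *Ends at corners lie on bounded cells. The two ends of the path lie on the unbounded cell.*
3. *If $m\ge4$, then ends at different corners lie on different cells.*

*Proof.* Let $N\in\{m,m+1\}$ be odd. The longest chords between vertices of a regular $N$-gon form a cycle. Any two of them meet exactly once, at a crossing or a corner. No three are concurrent, since all are tangent to one circle. Take $m$ consecutive chords of the cycle and open every corner into its convex angle. If $m$ is even, the two remaining ends are vertices of the $N$-gon and so lie on the unbounded cell.

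The two chords at a corner $p$ form a triangle with any third chord. This triangle encloses the ends at $p$. Another corner $q$, being a vertex of the $N$-gon, belongs to the triangle only if the third chord meets one of the first two at $q$. This happens for at most one of the $m-2$ choices. So for $m\ge4$ some triangle separates the ends at $p$ from those at $q$. ∎

**Theorem 1 (Chaplick, Klute, Parada, Rollin, and Ueckerdt [2]).** *Let $X$, $k$, and $\alpha$ be as in Table 1. Every $\Gamma_X$-saturated drawing on $n$ vertices has at least $\alpha(n-1)$ edges, and this bound is attained for infinitely many $n$.*

*Proof.* The lower bound is (2). By Lemma 4, it remains to find a block for each row.

**Case 1. $X\subseteq\{\mathbf I\}$ and $k$ even.** Here $s=1$. Take an arc with one selfcrossing and let it lasso one of its own ends $k/2-1\ge1$ times. The result is separated and has $k/2$ selfcrossings.

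**Case 2. All other rows with $\mathbf M\notin X$.** Here $s=2$. We split a plane graph into two paths.

- For $k=4$, split $K_4$ into $1234$ and $2413$.
- For $k=5$, split the wheel with hub $0$ and rim $1234$ into $21034$ and $32041$.

Prolong each path slightly at both ends, across the other path. The two arcs now cross at every vertex of the graph. Their ends lie in the triangular faces $134$, $124$, $123$, $234$ for $k=4$, and $023$, $014$, $034$, $012$ for $k=5$. So both systems are separated. Replacing one crossing by three consecutive crossings raises $k$ by two and merges no cells.

**Case 3. $X=\{\mathbf S,\mathbf M\}$.** The system of Lemma 5 with $m=k+1$ satisfies (B1) and is a block.

**Case 4. $X=\{\mathbf M\}$ or $X=\{\mathbf I,\mathbf M\}$.** Take the system of Lemma 5 with $m=k-1$. Let each arc lasso one end, as follows.

- If $m$ is odd, each arc lassoes the end of its successor in the cycle at their common corner.
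- If $m$ is even, one end of the path is lassoed by the arc $\ell$ that it crosses last. Every other arc lassoes the end of its neighbour towards $\ell$ along the path, at their common corner.

Now every arc is crossed $(m-1)+2=k$ times, and one end at each corner has been lassoed. For $k\ge5$, the system is separated by Lemma 5. For $k=4$, each arc has a lassoed end. So (B1) holds, which settles $X=\{\mathbf M\}$.

For $X=\{\mathbf I,\mathbf M\}$ and $k=4$, start instead with a square. Open its corners alternately inwards and outwards, and let each side lasso the end of its successor. Each of the four arcs is crossed four times. Two ends share a cell only if they belong to opposite sides, and those do not cross.

**Case 5. $X=\{\mathbf S,\mathbf I,\mathbf M\}$ or $X=\{\mathbf S,\mathbf I,\mathbf M,\mathbf H\}$.** We need a separated system of $k+1$ simple arcs, any two crossing exactly once. For $k=6$, take the seven polygonal arcs of Figure 1 and Table 2.

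```
  6                 ┌─────────────────────────────┐
  5              g──┼─────┐                       │
  4                 │     │        d              │
  3           ┌─────┼─────┼────────┼─────┐        │
  2           │     e     │        │     │        │
  1        ┌──┼───────────┼──b     │  f──┼─────┐  │
  0        │  a           │        │     │     │  │
 -1  ┌─────┼──────────────┼────────┼─────┼──┐  │  │
 -2  │     │        f     │     e  │     a  │  │  │
 -3  │  d──┼────────┼─────┼─────┼──┘        │  │  │
 -4  │     │        │     │  c──┼───────────┘  │  │
 -5  │     │     g──┼─────┘     │              │  │
 -6  │     └────────┼───────────┼──b           │  │
 -7  └──────────────┼──c        │              │  │
 -8                 └───────────┼──────────────┘  │
 -9                             └─────────────────┘
    -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9 10
```

**Figure 1.** A block for $k=6$. Each end is marked with the name of its arc.

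| arc | polygonal path | crossings in order | cells of the two ends |
|---|---|---|---|
| $a$ | $(-2,0),(-2,3),(7,3),(7,-2)$ | $b,e,g,d,f,c$ | $bcg$, $cde$ |
| $b$ | $(3,1),(-3,1),(-3,-6),(5,-6)$ | $g,a,c,d,f,e$ | $acdg$, $acef$ |
| $c$ | $(1,-7),(-5,-7),(-5,-1),(8,-1),(8,-4),(3,-4)$ | $f,b,g,d,a,e$ | $bef$, $bdefg$ |
| $d$ | $(-4,-3),(5,-3),(5,4)$ | $b,f,g,e,c,a$ | $bcf$, $aefg$ |
| $e$ | $(0,2),(0,6),(10,6),(10,-9),(4,-9),(4,-2)$ | $a,g,f,b,c,d$ | $abg$, $cdg$ |
| $f$ | $(0,-2),(0,-8),(9,-8),(9,1),(6,1)$ | $d,g,b,c,e,a$ | $bcdg$, $acd$ |
| $g$ | $(-1,5),(2,5),(2,-5),(-1,-5)$ | $e,a,b,c,d,f$ | $abcef$, $bdf$ |

**Table 2.** Each cell is labelled by the set of arcs that separate it from its neighbouring cells.

The third column shows that any two arcs cross exactly once. The fourteen labels in the last column are distinct, so the system is separated.

For $k>6$ we add smaller versions of $g$, alternately to the left and right of the $y$-axis. Put $w_i=2(-\tfrac12)^{i-1}$ and $h_i=3+|w_i|$. For $1\le i\le k-5$, let $g_i$ be the polygonal path

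$$(w_{i+1},h_i),\quad (w_i,h_i),\quad (w_i,-h_i),\quad (w_{i+1},-h_i).$$

Then $g_1=g$. The $g_i$ lie on the boundaries of strictly nested rectangles, so they are disjoint. Each crosses $e,a,b,c,d,f$ exactly once.

For $i\ge2$, the arcs $a$, $e$, and $g_{i-1}$ enclose the square with opposite corners $(0,3)$ and $(w_{i-1},h_{i-1})$. This square contains the upper end of $g_i$ and no other end of $a,\dots,f,g_1,\dots,g_i$. Its mirror image in the $x$-axis, enclosed by $d$, $f$, and $g_{i-1}$, does the same for the lower end. So the system stays separated as $g_2,g_3,\dots$ are added.

Finally, the $g_i$ run side by side near $y=0$. Reverse their order there by successively swapping neighbours, so that each pair crosses once. A swap only blocks the channel between two strands, so it merges no cells. Each resulting arc still crosses $e,a,b$ in its upper half and $c,d,f$ in its lower half. This is the required block with $6+(k-5)=k+1$ arcs. ∎

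## 4 Concluding Remarks

The proof explains the common form (1) of the constants. In the trimmed drawing, an arc with $k$ crossings accounts for $(k-2)/2$ cells, and each component accounts for one more. The extremal drawings therefore use blocks with as few arcs as the restrictions allow.

Section 2 never uses $k\ge6$. So (2), with $s=k+1$, also holds for $X\supseteq\{\mathbf S,\mathbf I,\mathbf M\}$ and $k\in\{4,5\}$. No block exists in these cases, since its $2(k+1)$ ends would outnumber its $\binom k2+1$ cells. They lie outside the theorem of [2], and we do not determine their constants.
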